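\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator\mat{M}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\klin{K}
\DeclareMathOperator\stmap{st}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\sr{sr}
\DeclareMathOperator\lsr{lsr}

\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Centrality of \(K_2\) without pro-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of E. Voronetsky's theorem that the Steinberg group of rank at least \(3\) is a crossed module over the general linear group. It covers both matrix rings with a bound on the local stable rank and isotropic quasi-finite algebras. The proof deals only with ordinary groups, needs no root elimination, and cites no stability theorems for \(\klin_1\) or \(\klin_2\).
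\end{abstract}

\section{Introduction}

For a commutative ring \(K\) and \(n \geq 4\), W. van der Kallen \cite{Kallen} found a presentation of \(\stlin(n, K)\) that is invariant under changes of coordinates. It gives an action of \(\glin(n, K)\) on the Steinberg group and shows that \(\klin_2(n, K)\) is central. M.\,S. Tulenbaev \cite{TulenbaevSchur} carried this over to finite algebras. For an arbitrary ring \(A\) with \(\sr(A) \leq n - 2\), centrality follows from the stability theorem of R.\,K. Dennis and L.\,N. Vaserstein \cite{Dennis, Vaserstein}.

E. Voronetsky \cite{Voronetsky} showed that it is enough to bound the stable rank locally, and that for quasi-finite algebras the matrix units may be replaced by full idempotents. He constructs a Steinberg pro-group and proves that it does not change when two idempotents are merged (root elimination). Then he makes the localized general linear group act on it. This step uses surjective and injective stability of \(\klin_1\) and surjective stability of \(\klin_2\) for matrix rings, and a presentation derived from the Gauss decomposition for semi-local rings. The later generalizations to other groups \cite{Unitary, Chevalley, Isotropic} also rely on pro-groups.

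Here we give a simpler proof of the main result of \cite{Voronetsky}.

\begin{theorem*}
Let \(R\) be a unital algebra over a commutative ring \(K\), and let \(1 = e_1 + \ldots + e_n\) be a decomposition into \(n \geq 4\) Morita equivalent orthogonal idempotents. Assume that \(R\) is quasi-finite, or that \(R = \mat(n, A)\) with the diagonal matrix units \(e_i\) and \(\lsr(A) \leq n - 2\). Then \(\stmap \colon \stlin(R) \to \glin(R)\) is a crossed module for exactly one action of \(\glin(R)\) on \(\stlin(R)\).
\end{theorem*}

We keep Voronetsky's plan of letting a localized group act on a Steinberg group with ``small'' coefficients. The simplification has three sources.
\begin{itemize}
\item The small coefficients form an ideal \(I\) in a ring of polynomials with fractional exponents. So \(\stlin(I)\) is an ordinary group.
\item The conjugate of a generator of \(\stlin(I)\) has to be found only modulo the center, where it is determined by its matrix. A lifting lemma, which is needed at the end of the proof in any case, removes the ambiguity. This replaces root elimination.
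\item The localized general linear group never has to act. We only need to know how the stabilizer of one column acts on one row. This takes a single short computation for both classes of rings, and then a single local-global argument gives centrality, normality, and the commutation relations needed for the action.
\end{itemize}

Several ingredients are classical. Lemma \ref{Lifting} is the argument of R. Steinberg and M. Kervaire, see \cite[theorem 5.10]{Milnor}; for idempotents it appears at the end of \cite{Voronetsky}. The factorization in proposition \ref{Stabilizer} is the Dennis--Vaserstein decomposition, and our proof adapts the usual one \cite{Stein, Sinchuk}. The ring \(R \oplus T\, (S^{-1} R)[T]\) comes from \cite{TulenbaevPolynomial} (see also \cite[section 2]{Invariance}), and substitutions like \(T \mapsto (\sigma T)^N\) go back to D. Quillen and A.\,A. Suslin. We prove all that we use, except for two textbook facts on semi-local rings stated in section 4.

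Section 2 fixes the notation. In section 3 we construct the action on \(\stlin(I)\), and in section 4 we describe the stabilizer of a column over a localization. These results are combined in section 5, and the theorem is deduced in section 6.

\section{Steinberg groups}

We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\), so that
\[[gh, k] = \up g{[h, k]}\, [g, k], \qquad [g, hk] = [g, h]\, \up h{[g, k]}.\]
The notation \(\up gh\) is also used for group actions and for conjugation in a ring by a unit. A crossed module is a homomorphism \(d \colon H \to G\) together with an action of \(G\) on \(H\) by automorphisms such that \(d(\up gh) = \up g{d(h)}\) and \(\up{d(h)}{h'} = hh'h^{-1}\).

Throughout, \(n \geq 4\). Let \(B\) be an associative unital ring with orthogonal idempotents \(e_1, \ldots, e_n\) whose sum is \(1\). We assume that they are Morita equivalent, that is, \(e_i \in B e_j B\) for all \(i, j\). Put \(\glin(B) = B^*\), and \(I_{ij} = e_i I e_j\) for a two-sided ideal \(I\).

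We call \(I\) \emph{divisible} if every finite subset of \(I\) lies in \(\tau I\) for some \(\tau \in I\) that is a central non-zero-divisor of \(B\). For example, \(B\) itself is divisible, with \(\tau = 1\). In this section and the next one \(I\) is a divisible ideal. Write \(e_i = \sum_\nu u_\nu v_\nu\) with \(u_\nu \in B_{ij}\) and \(v_\nu \in B_{ji}\). Then \(\tau a = \sum_\nu (\tau u_\nu)(v_\nu a)\) for \(a \in I_{ik}\), so
\begin{equation}\label{Span}
I_{ik} = I_{ij} I_{jk} \quad \text{for all } i, j, k.
\end{equation}
Here the right hand side consists of all sums of products.

The Steinberg group \(\stlin(I)\) has generators \(x_{ij}(a)\), where \(i \neq j\) and \(a \in I_{ij}\), and relations
\begin{enumerate}[label = (St\arabic*), leftmargin = *]
\item \(x_{ij}(a)\, x_{ij}(b) = x_{ij}(a + b)\);
\item \([x_{ij}(a), x_{kl}(b)] = 1\) if \(j \neq k\) and \(i \neq l\);
\item \([x_{ij}(a), x_{jk}(b)] = x_{ik}(ab)\) if \(i \neq k\).
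\end{enumerate}
It is perfect by \eqref{Span}. The homomorphism \(\stmap \colon \stlin(I) \to \glin(B)\) sends \(x_{ij}(a)\) to \(t_{ij}(a) = 1 + a\), and we call \(\stmap(\gamma)\) the \emph{matrix} of \(\gamma\). For \(I = B\) its kernel is \(\klin_2(B)\).

For a non-empty proper subset \(J \subset \{1, \ldots, n\}\) let \(J'\) be its complement, \(e_J = \sum_{i \in J} e_i\), and \(V_J = e_J I e_{J'}\). By (St1) and (St2) the formula
\[x(a) = \prod_{i \in J,\, j \in J'} x_{ij}(e_i a e_j)\]
defines a homomorphism \(x \colon V_J \to \stlin(I)\). The element \(x(a)\) depends only on \(a\), not on \(J\), and its matrix is \(1 + a\). By \eqref{Span} and (St3), the subgroups \(x(V_J)\) and \(x(V_{J'})\) generate \(\stlin(I)\).

We refer to \(e_s I (1 - e_s)\) as \emph{row \(s\)} and to \((1 - e_s) I e_s\) as \emph{column \(s\)}. The Steinberg relations give
\begin{align}
[x(a), x(b)] &= x(ab) && \text{for } a \in e_{J_1} I e_s,\ b \in e_s I e_{J_2}, \label{Commutator}\\
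\up{x_{ij}(c)}{x(a)} &= x\bigl(\up{t_{ij}(c)}a\bigr) && \text{for } a \text{ in row } s \text{ or column } s, \label{Conjugation}
\end{align}
where \(J_1\), \(J_2\), \(\{s\}\) are pairwise disjoint in \eqref{Commutator}, and \(s \notin \{i, j\}\) in \eqref{Conjugation}.

Let \(p \in \glin(B)\). We say that an endomorphism \(\varphi\) of \(\stlin(I)\) \emph{agrees with \(p\) at \(s\)} if \(p\) commutes with \(e_s\) and \(\varphi(x(a)) = x(\up pa)\) for all \(a\) in row \(s\) or column \(s\). Such an endomorphism is determined by \(p\). We say that an element \emph{omits \(s\)} if it is a product of generators \(x_{ij}(c)\) with \(i, j \neq s\). By \eqref{Conjugation}, conjugation by such an element agrees with its matrix at \(s\).

\begin{lemma}\label{Transfer}
Suppose that \(\varphi\) agrees with \(p\) at \(s\) and that \(p e_J B = e_J B\). Then \(\varphi(x(a)) = x(\up pa)\) for all \(a \in V_J\). In particular, \(\varphi\) agrees with \(p\) at every \(r\) such that \(p\) commutes with \(e_r\).
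\end{lemma}
\begin{proof}
Conjugation by \(p\) preserves row \(s\), column \(s\), the right ideal \(e_J I\), and the left ideal \(I e_{J'} = \{a \in I \mid a e_J B = 0\}\). Hence it preserves \(V_J\) and the groups
\[U = (1 - e_s) e_J I e_s, \qquad U' = e_s I e_{J'} (1 - e_s).\]
By \eqref{Span}, \(V_J = U + UU'\) if \(s \notin J\) and \(V_J = U' + UU'\) if \(s \in J\). Both sides of the required identity are homomorphisms in \(a\), and they coincide on \(U\) and \(U'\). For \(a \in U\) and \(b \in U'\) formula \eqref{Commutator} gives
\[\varphi(x(ab)) = [x(\up pa), x(\up pb)] = x(\up p{(ab)}).\]
For the last claim take \(J = \{r\}\) and its complement.
\end{proof}

\section{Action on divisible ideals}

The following lemma is used twice: for the local action and for the global one.

\begin{lemma}\label{Lifting}
Let \(Y_{ij}(a)\), for \(i \neq j\) and \(a \in I_{ij}\), be elements of a group \(G\). Suppose that they satisfy \textup{(St2)} exactly, and \textup{(St1)}, \textup{(St3)} modulo the center. Then there is a homomorphism \(\psi \colon \stlin(I) \to G\) such that
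\[\psi(x_{ik}(ab)) = [Y_{ij}(a), Y_{jk}(b)]\]
for all distinct \(i, j, k\) and all \(a \in I_{ij}\), \(b \in I_{jk}\).
\end{lemma}
\begin{proof}
Denote this commutator by \(\langle a, b \rangle\). It equals \(Y_{ik}(ab)\) up to a central factor, so it commutes with all values of \(Y_{ij}\), \(Y_{jk}\), and \(Y_{ik}\). By the commutator identities it is biadditive.

Let \(i, j, l, k\) be distinct, \(a \in I_{ij}\), \(b \in I_{jl}\), \(c \in I_{lk}\). Since \(Y_{ij}(a)\) commutes with \(Y_{lk}(c)\), and \(\langle b, c \rangle\) commutes with the values of \(Y_{il}\) and \(Y_{ik}\), we have
\[\langle a, bc \rangle\, \langle b, c \rangle = \up{Y_{ij}(a)}{\langle b, c \rangle} = [Y_{il}(ab)\, Y_{jl}(b), Y_{lk}(c)] = \langle ab, c \rangle\, \langle b, c \rangle.\]
Therefore
\begin{equation}\label{Balanced}
\langle a, bc \rangle = \langle ab, c \rangle.
\end{equation}

Now suppose that \(\sum_\mu a_\mu b_\mu = 0\) with \(a_\mu \in I_{ij}\) and \(b_\mu \in I_{jk}\). By divisibility \(a_\mu = \tau a'_\mu\) with \(a'_\mu \in I_{ij}\), and \(\sum_\mu a'_\mu b_\mu = 0\). Take a fourth index \(l\) and write \(e_i = \sum_\nu u_\nu v_\nu\) with \(u_\nu \in B_{il}\), \(v_\nu \in B_{li}\). By \eqref{Balanced},
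\[\prod_\mu \langle a_\mu, b_\mu \rangle = \prod_{\mu, \nu} \bigl\langle (\tau u_\nu)(v_\nu a'_\mu), b_\mu \bigr\rangle = \prod_\nu \Bigl\langle \tau u_\nu, v_\nu \sum_\mu a'_\mu b_\mu \Bigr\rangle = 1.\]
Together with \eqref{Span} this shows that \(ab \mapsto \langle a, b \rangle\) extends to a homomorphism \(y_{ik} \colon I_{ik} \to G\). It does not depend on \(j\), by \eqref{Span} and \eqref{Balanced}. Since \(y_{ik}(c)\) and \(Y_{ik}(c)\) differ by a central factor, the \(y_{ik}\) satisfy (St2) and (St3).
\end{proof}

\begin{prop}\label{Action}
The group \(\stlin(B)\) acts on \(\stlin(I)\) in such a way that \(x_{ij}(b)\) agrees with \(t_{ij}(b)\) at every \(s \notin \{i, j\}\). Moreover, \(\stmap(\up z\gamma) = \up{\stmap(z)}{\stmap(\gamma)}\) for \(z \in \stlin(B)\) and \(\gamma \in \stlin(I)\).
\end{prop}
\begin{proof}
We first construct an endomorphism for one transvection \(h = t_{ij}(b)\). After renumbering the idempotents we may assume that \(h = t_{12}(b)\). Let \(H\) be the group of all \(\gamma \in \stlin(I)\) such that conjugation by \(\gamma\) agrees with \(\stmap(\gamma)\) at \(n\). Two elements of \(H\) with the same matrix differ by a central element of \(\stlin(I)\).

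For \(k, l < n\), \(u \in I_{kn}\), and \(v \in I_{nl}\) put
\[Y_{kn}(u) = x(\up hu) = x(u + bu), \qquad Y_{nl}(v) = x(\up hv) = x(v - vb).\]
If \(k \neq l\), then the commutator \(c(u, v) = [Y_{kn}(u), Y_{nl}(v)]\) has the matrix \(\up h{t_{kl}(uv)}\). We claim that \(c(u, v) \in H\). Note that \(bu = 0\) for \(k \neq 2\) and \(vb = 0\) for \(l \neq 1\). So if \((k, l) \neq (2, 1)\), then \eqref{Commutator} applies and shows that \(c(u, v)\) omits \(n\). If \((k, l) = (2, 1)\), then \(c(u, v)\) involves only the indices \(1, 2, n\), so it omits \(3\). As its matrix commutes with \(e_n\), it lies in \(H\) by lemma \ref{Transfer}.

For distinct \(k, l < n\) and \(a \in I_{kl}\) choose any decomposition \(a = \sum_\mu u_\mu v_\mu\) with \(u_\mu \in I_{kn}\), \(v_\mu \in I_{nl}\), and put \(Y_{kl}(a) = \prod_\mu c(u_\mu, v_\mu)\). This is an element of \(H\) with the matrix \(\up h{t_{kl}(a)}\). Let us check the assumptions of lemma \ref{Lifting}.
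\begin{itemize}
\item The relations inside row \(n\) and inside column \(n\) hold exactly. So do the relations between \(Y_{kl}\) with \(k, l < n\) and this row or column, because
\[\up{Y_{kl}(a)}{x(\up hw)} = x\bigl(\up{h\, t_{kl}(a)}w\bigr) \quad \text{for } w \text{ in row } n \text{ or column } n.\]
\item The remaining relations are \(c(u, v) = Y_{kl}(uv)\) and those not involving \(n\). In each of them both sides lie in \(H\) and have the same matrix, so they hold modulo the center.
\item Let \(i, j, k, l < n\), \(j \neq k\), and \(i \neq l\). By the first item \(Y_{ij}(a)\) commutes with the values of \(Y_{kn}\) and \(Y_{nl}\), hence with those of \(Y_{kl}\). Thus (St2) always holds exactly.
\end{itemize}
The resulting endomorphism \(\psi\) of \(\stlin(I)\) sends \(x_{kn}(au)\) to \([Y_{kl}(a), Y_{ln}(u)] = Y_{kn}(au)\), and similarly in row \(n\). By \eqref{Span} it agrees with \(h\) at \(n\).

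So for every \(t_{ij}(b)\) we have an endomorphism \(\psi_{ij}(b)\) that agrees with it at some index. By lemma \ref{Transfer}, \(\psi_{ij}(b)\) acts on \(x(V_J)\) and \(x(V_{J'})\) as conjugation by \(t_{ij}(b)\) acts on \(V_J\) and \(V_{J'}\), provided that \(J\) does not separate \(i\) from \(j\). For every Steinberg relation there is a set \(J\) that suits all generators occurring in it. Indeed, take \(J = \{s\}\) if some index \(s\) does not occur, and \(J = \{i, j\}\) for (St2) with four distinct indices. Since \(x(V_J)\) and \(x(V_{J'})\) generate \(\stlin(I)\), it follows that \(\psi_{ij}(0)\) is the identity and the \(\psi_{ij}(b)\) satisfy (St1)--(St3). The last assertion is checked on the same generators.
\end{proof}

\section{Stabilizers}

A column \((a_1, \ldots, a_m)\) over a unital ring \(A\) is unimodular if \(\sum_i A a_i = A\). The inequality \(\sr(A) \leq m - 1\) means that for every such column some column \((a_i + c_i a_m)_{i < m}\) is also unimodular. For a \(K\)-algebra \(A\), the number \(\lsr(A)\) is the supremum of \(\sr(A_{\mathfrak m})\) over the maximal ideals \(\mathfrak m\) of \(K\). A \(K\)-algebra is finite if it is finitely generated as a module, and quasi-finite if it is a direct limit of finite algebras.

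We need two standard facts \cite[(20.6) and (20.9)]{Lam}. A finite algebra over a commutative local ring is semi-local. If \(A\) is semi-local and \(Aa + Ad = A\), then \(a + Ad\) contains a unit (H. Bass).

From now on \(R\) satisfies the assumptions of the main theorem. In this section \(\mathfrak m\) is a maximal ideal of \(K\), \(\Lambda = R_{\mathfrak m}\), and \(f = e_1 + \ldots + e_{n - 2}\). An element \(v \in \Lambda e_1\) is called unimodular if \(wv = e_1\) for some \(w \in e_1 \Lambda\).

\begin{lemma}\label{Columns}
Let \(v \in \Lambda e_1\) be unimodular. Then
\begin{enumerate}[label = \textup{(\alph*)}]
\item \((f + b) v\) is unimodular for some \(b \in f \Lambda (1 - f)\);
\item \(\stmap(z)\, v\) is a unit of the ring \(\Lambda_{11}\) for some \(z \in \stlin(\Lambda)\).
\end{enumerate}
\end{lemma}
\begin{proof}
In the matrix case \(v\) is a column \((a_1, \ldots, a_n)\) over \(A_{\mathfrak m}\) with \(\sum_i w_i a_i = 1\). Applying the stable rank condition to \((a_1, \ldots, a_{n - 2}, w_{n - 1} a_{n - 1} + w_n a_n)\) we get (a). Once the first \(n - 2\) entries are unimodular, elementary operations make the last entry equal to \(1\), then the first entry equal to \(1\), and then all other entries zero. This is (b).

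In the quasi-finite case \(\Lambda_{11}\) is a directed union of finite \(K_{\mathfrak m}\)-algebras, so it has the property from Bass's lemma. Apply it to the equality \((w e_1)(e_1 v) + w (1 - e_1) v = e_1\). We get \(c \in e_1 \Lambda (1 - e_1)\) such that \(\alpha = (e_1 + c) v\) is a unit of \(\Lambda_{11}\). Then \(z = x(-(1 - e_1) v \alpha^{-1})\, x(c)\) satisfies (b). The element \(b = c(1 - f)\) satisfies (a), since \((e_1 + cf)(f + b) v = \alpha\).
\end{proof}

\begin{prop}\label{Stabilizer}
Every \(y \in \stlin(\Lambda)\) with \(\stmap(y)\, e_1 = e_1\) is a product of elements with the same property, each of which omits some index.
\end{prop}
\begin{proof}
Consider the following subgroups of \(\stlin(\Lambda)\):
\begin{align*}
P &= \langle x_{ij}(c) \mid j \neq 1 \rangle, & U^+ &= x((1 - e_n) \Lambda e_n), & Q^+ &= x(f \Lambda (1 - f)),\\
L &= \langle x_{ij}(c) \mid i, j \neq n \rangle, & U^- &= x(e_n \Lambda (1 - e_n)), & Q^- &= x((1 - f) \Lambda f),
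\end{align*}
and let \(W\) be generated by all \(x_{n - 1, n}(c)\) and \(x_{n, n - 1}(c)\). By \eqref{Conjugation}, \(L\) normalizes \(U^\pm\) and \(W\) normalizes \(Q^\pm\). Also \(U^+ \subseteq P\), \(U^\pm \subseteq W Q^\pm\), and \(Q^\pm \subseteq U^\pm L\).

We claim that the set \(\Omega = U^+ U^- L P\) is the whole group. It is stable under left multiplication by \(U^+\) and \(L\). These subgroups together with \(W\) generate \(\stlin(\Lambda)\), so it suffices to show that \(W \Omega \subseteq \Omega\).

Take \(h \in L\). The element \(v = \stmap(h)\, e_1\) is unimodular and \(e_n v = 0\). So in lemma \ref{Columns}(a) we may take \(b \in f \Lambda e_{n - 1}\). Put \(v' = (1 + b) v\). Then \(w v' = e_1\) for some \(w \in e_1 \Lambda f\), and \(c = -e_{n - 1} v' w\) satisfies \(e_{n - 1} (1 + c) v' = 0\). Thus \(h = x(-b)\, x(-c)\, h'\), where
\[x(b) \in Q^+ \cap L, \qquad x(c) \in Q^- \cap L, \qquad h' \in L, \qquad e_{n - 1} \stmap(h')\, e_1 = 0.\]
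Conjugation by \(h'^{-1}\) sends \(x_{n - 1, n}(a)\) into \(U^+ \subseteq P\). It sends \(x_{n, n - 1}(a)\) to \(x(a \stmap(h'))\), and this also lies in \(P\) since \(a \stmap(h')\, e_1 = 0\). Hence \(W h' \subseteq h' P\), and
\begin{align*}
W\, U^+ U^- h P &= W\, U^+ x(-b)\, U^- x(-c)\, h' P \subseteq W Q^+ W Q^- h' P\\
&= Q^+ Q^- W h' P = Q^+ Q^- h' P \subseteq \Omega.
\end{align*}
The claim is proved.

Now write \(y = y^+ x(a)\, h\, y'\) with \(y^+ \in U^+\), \(x(a) \in U^-\), \(h \in L\), and \(y' \in P\). Each generator of \(P\) fixes \(e_1\) and omits an index. So \(v = \stmap(h)\, e_1\) satisfies \(v + av = e_1\). Since \(e_n v = 0\) and \(av \in e_n \Lambda\), we get \(v = e_1\) and \(a e_1 = 0\). Therefore \(y \in P h P\), where \(h\) fixes \(e_1\) and omits \(n\).
\end{proof}

\section{Globalization}

The next proposition is the only local-global step of the proof.

\begin{prop}\label{Key}
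Let \(g \in \glin(R)\), \(y \in \stlin(R)\), and \(u \in e_i R (1 - e_i)\). Suppose that \(p = g^{-1} \stmap(y)\, g\) satisfies \(p e_i = e_i\) and \(up = u\). Then \(y\) commutes with some \(\eta \in \stlin(R)\) whose matrix is \(1 + \up gu\). For \(g = 1\) one may take \(\eta = x(u)\).
\end{prop}
\begin{proof}
The assumptions on \(R\) are invariant under renumbering, so let \(i = 1\). The set \(\mathfrak a\) of all \(\lambda \in K\) such that the conclusion holds for \(\lambda u\) is an additive subgroup. We show that for every maximal ideal \(\mathfrak m\) it contains an ideal not lying in \(\mathfrak m\). The sum of these ideals is \(K\), so it will follow that \(1 \in \mathfrak a\).

Let \(S = K \setminus \mathfrak m\) and \(\Lambda = S^{-1} R\). With two central variables \(Z\) and \(T\) put
\[I = \bigoplus_{\varepsilon \in \mathbb Q,\, \varepsilon > 0} \Lambda[Z]\, T^\varepsilon, \qquad B = \Lambda[Z] \oplus I, \qquad D = R[Z] \oplus I.\]
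Then \(B\) and \(D\) are rings with the common ideal \(I\). This ideal is divisible in \(B\): take \(\tau = T^\varepsilon\) for small \(\varepsilon\). By proposition \ref{Action} the group \(\stlin(\Lambda)\) acts on \(\stlin(I)\), and so does \(\stlin(R)\). The natural homomorphism \(\iota \colon \stlin(I) \to \stlin(D)\) is \(\stlin(R)\)-equivariant, where \(\stlin(R)\) acts on \(\stlin(D)\) by conjugation. Indeed, for \(x_{kl}(c)\) it is enough to check this on a row and a column \(s \notin \{k, l\}\), and there it is \eqref{Conjugation}.

By lemma \ref{Columns}(b) there is \(z \in \stlin(\Lambda)\) such that \(q = \stmap(z)\, g\) satisfies \(q e_1 \in \Lambda_{11}^*\). If \(g = 1\), take \(z = 1\). Then \(q e_1 \Lambda = e_1 \Lambda\), so \(a = ZT\, \up qu\) lies in \(e_1 I (1 - e_1)\). The matrix of \(y' = z y z^{-1} \in \stlin(\Lambda)\) is \(q p q^{-1}\). It fixes the column \(e_1\), because \(p\) fixes \(e_1 \Lambda\) pointwise. It also commutes with \(a\), because \(pu = u = up\).

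Decompose \(y'\) by proposition \ref{Stabilizer}. The action of each factor agrees with its matrix at the omitted index. So lemma \ref{Transfer} with \(J = \{1\}\) applies to each factor and gives
\[\up{y'}{x(a)} = x\bigl(\up{\stmap(y')}a\bigr) = x(a).\]
Thus \(y\) fixes \(\up{z^{-1}}{x(a)}\), and the element \(\eta = \iota\bigl(\up{z^{-1}}{x(a)}\bigr)\) of \(\stlin(D)\) satisfies
\begin{equation}\label{Generic}
y \eta = \eta y, \qquad \stmap(\eta) = 1 + ZT\, \up gu, \qquad \eta = x(ZTu) \text{ if } g = 1.
\end{equation}

It remains to specialize the variables. The ring \(D\) is the directed union of its subrings
\[D_N = R[Z] \oplus T^{1/N} \Lambda[Z, T^{1/N}], \qquad N \geq 1.\]
Each \(D_N\) is the filtered colimit of the polynomial rings \(R[Z, X_\sigma]\), \(\sigma \in S\), along the maps \(X_\sigma \mapsto \sigma' X_{\sigma \sigma'}\); the variable \(X_\sigma\) goes to \(T^{1/N} / \sigma\). This is seen degree by degree: in degree \(d > 0\) we invert the \(d\)-th powers of the elements of \(S\). Steinberg groups commute with filtered colimits, since each generator and each relation involves finitely many ring elements. Hence for some \(N\) and \(\sigma\) there is an element of \(\stlin(R[Z, X_\sigma])\) satisfying \eqref{Generic} with \((\sigma X_\sigma)^N\) in place of \(T\). Substituting \(X_\sigma = 1\) and an arbitrary element of \(K\) for \(Z\), we obtain \(\sigma^N K \subseteq \mathfrak a\).
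\end{proof}

\section{Crossed module structure}

\begin{theorem}\label{Main}
Let \(R\) be a unital algebra over a commutative ring \(K\), and let \(1 = e_1 + \ldots + e_n\) be a decomposition into \(n \geq 4\) Morita equivalent orthogonal idempotents. Assume that \(R\) is quasi-finite, or that \(R = \mat(n, A)\) with the diagonal matrix units \(e_i\) and \(\lsr(A) \leq n - 2\). Then \(\stmap \colon \stlin(R) \to \glin(R)\) is a crossed module for exactly one action of \(\glin(R)\) on \(\stlin(R)\).
\end{theorem}
\begin{proof}
Proposition \ref{Key} with \(g = 1\) and \(y \in \klin_2(R)\) shows that \(y\) commutes with all generators. So \(\klin_2(R)\) is central.

Fix \(g \in \glin(R)\). By the same proposition with \(y = 1\), there are elements \(Y_{ij}(a) \in \stlin(R)\) with the matrices \(\up g{t_{ij}(a)}\). They satisfy the Steinberg relations modulo \(\klin_2(R)\). Let \(j \neq k\) and \(i \neq l\), and apply the proposition once more, to \(y = Y_{kl}(b)\) and \(u = a \in R_{ij}\). This is possible since \(p = t_{kl}(b)\) satisfies \(p e_i = e_i\) and \(ap = a\). We find that \(Y_{kl}(b)\) commutes with some element of \(Y_{ij}(a) \klin_2(R)\), and hence with \(Y_{ij}(a)\). Now lemma \ref{Lifting} with \(I = B = R\) gives an endomorphism \(\Ad_g\) of \(\stlin(R)\) such that
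\[\stmap(\Ad_g(\gamma)) = \up g{\stmap(\gamma)} \quad \text{for all } \gamma \in \stlin(R).\]

Two endomorphisms with this property differ by a homomorphism to the central subgroup \(\klin_2(R)\). Since \(\stlin(R)\) is perfect, they coincide. It follows that \(\Ad_{gh} = \Ad_g \circ \Ad_h\) and that \(\Ad_{\stmap(\gamma)}\) is conjugation by \(\gamma\); in particular, \(\Ad_1\) is the identity. So \(\Ad\) is an action making \(\stmap\) a crossed module, and it is the only one.
\end{proof}

The assumptions on \(R\) enter only through lemma \ref{Columns}, applied with each idempotent in the role of \(e_1\). So theorem \ref{Main} holds for any \(R\) with \(n \geq 4\) such that all the rings \(e_i R_{\mathfrak m} e_i\) have the property from Bass's lemma. The supplementary result of \cite{Voronetsky} on semi-local rings with \(n = 3\) is not covered by our argument, since lemma \ref{Lifting} needs a fourth index.

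\end{document}
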